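\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs of the slow-fast diffusion limit and of the quasi-stationary behavior of a diploid population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diploid population with Mendelian reproduction, competition and cooperation, described by a $3$-type birth-and-death process with individual rates of order $K$. Coron (2013) showed that the allele counts converge toward a $2$-dimensional diffusion when $K$ goes to infinity, and studied this diffusion conditioned on survival. We give short proofs for both parts of that work, under weaker hypotheses. The diffusion limit follows from one Taylor expansion applied to two test functions, with no moment assumption. The quasi-stationary behavior follows from one bounded Lyapunov function and the Krein--Rutman theorem, with no symmetry assumption on the interactions. One of the original assertions needs a correction: the law conditioned on non-extinction always converges, but its limit may depend on the initial state, and does so in the neutral case. We determine exactly when this happens.
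\end{abstract}

\section{Introduction}

We return to the model of \cite{Coron}, in which individuals carry one of the genotypes $AA$, $Aa$, $aa$, reproduce according to Mendel's rules, and compete or cooperate. The population size and the individual birth and death rates are all of order $K$. That article has two main results. Its Theorem 3.3 says that the rescaled numbers of alleles $A$ and $a$ converge toward a diffusion process. Its Theorem 4.9 describes the long-time law of this diffusion, conditioned on coexistence of the alleles and then on non-extinction. (We always refer to the arXiv version of September 2013.) We treat both, and use no lemma from that article.

The model is presented in Section \ref{secmodel}, and the diffusion limit is proved in Section \ref{secconv} (Theorem \ref{thmconv}). Separating a generator into a fast and a slow part is a classical method (see \cite{EN} and \cite{Katz}, and \cite{AP} for a recent abstract version), and the control of the deviation $y$ from Hardy--Weinberg equilibrium by a linear differential inequality comes from \cite{Coron}. The simplification lies in the test function. In place of the unbounded rational function $y^2$, we take the square of the discriminant $4z_1z_3-z_2^2$ times a cutoff in the allele counts. This function is smooth, has bounded support in the state space, and is an exact eigenfunction of the fast part of the generator. As a result, the propagation of moments, the comparison with a logistic process and the error terms due to large populations are no longer needed. Neither is the third moment hypothesis.

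Section \ref{secqsd} deals with quasi-stationarity (Theorem \ref{thmqsd}). In \cite{Coron}, the interaction matrix is assumed symmetric and a potential is computed explicitly, so that the $L^2$ spectral theory and ultracontractivity results of \cite{CM} apply. The general criteria of \cite{CV23} and \cite{GNW} avoid symmetry, but are themselves long to establish. We use none of these results. A bounded Lyapunov function shows in a few lines that the killed semigroups are compact on bounded functions, and a Perron--Frobenius argument concludes. The principle that local regularity and little time spent outside compact sets yield compactness or quasi-compactness is known (see \cite{Takeda}, \cite{GNW}, \cite{DHJ} and \cite{Vill}). So is the comparison of the decay rates of successive classes, which we use to pass from coexistence to non-extinction (see \cite{CM} and \cite{CV22}). The planar change of variables is that of \cite{Coron}, but we never compute the resulting drift.

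Finally, Section \ref{secneutral} shows that part $(ii)$ of Theorem 4.9 in \cite{Coron} is false as printed. It asserts that the limit conditioned on non-extinction is the same for all initial states in which both alleles are present, whereas in the neutral case the limit retains the initial proportion of allele $A$. Theorem \ref{thmqsd} proves the rest of that theorem, and proves this assertion for exactly those parameters for which it is true.

\section{Model and limiting diffusion}\label{secmodel}

\subsection{Model}

A state $z\in\R_+^3$ gives the rescaled numbers of individuals of the three genotypes. With $w_1=(2,0)$, $w_2=(1,1)$ and $w_3=(0,2)$, the allele counts and the population size are
\[
u=\psi(z)=\sum_i z_iw_i,\qquad n=z_1+z_2+z_3=\frac{u_1+u_2}{2}.
\]
The Hardy--Weinberg state with allele counts $u$ is
\[
h=h(u)=\frac1{4n}\,(u_1^2,\;2u_1u_2,\;u_2^2),\qquad h(0)=0 .
\]
Since $\psi(h)=u$ and the kernel of $\psi$ is spanned by $v=(1,-2,1)$, we can write
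\begin{equation}\label{eqy}
z=h+yv,\qquad |y|=|z_1-h_1|\le n .
\end{equation}
The discriminant $\Delta(z)=4z_1z_3-z_2^2$ vanishes at $h$, and its derivative in the direction $v$ is $4n$, which is constant along $v$. Hence
\begin{equation}\label{eqDelta}
\Delta=4ny=y\,\partial_v\Delta .
\end{equation}

Fix $\gamma>0$ and real numbers $\beta_i,\delta_i,\alpha_{ij}$. For large integers $K$, let $Z^K$ be the Markov process on $(\mathbb Z_+/K)^3$, with generator $L^K$, that jumps from $z$
\[
\text{to } z+\frac{e_i}K \text{ at rate } K(\gamma K+\beta_i)h_i,\qquad
\text{to } z-\frac{e_i}K \text{ at rate } Kz_i\Big(\gamma K+\delta_i+\sum_j\alpha_{ji}z_j\Big)^+ .
\]
It does not explode, as the total birth rate is at most linear in $n$. We write $U^K$, $N^K$, $Y^K$ for the values of $u$, $n$, $y$ at $Z^K$. As in \cite{Coron}, we assume throughout that
\begin{equation}\label{H1}\tag{H1}
g(z):=\sum_{i,j}\alpha_{ij}z_iz_j>0\quad\text{for all } z\in\R_+^3\setminus\{0\}.
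\end{equation}
By homogeneity, $g\ge mn^2$ for some $m>0$. (Section \ref{secconv} only uses $g\geq0$.) Set $c=\max_i(|\beta_i|\vee|\delta_i|)$. Summing over $i$, we see that
\begin{equation}\label{eqrates}
N^K\text{ jumps up at rate at most }K(\gamma K+c)n\text{ and down at rate at least }K(\gamma K-c)n .
\end{equation}
Below, $C$ denotes a constant that may change from line to line and never depends on $K$.

\subsection{The limiting diffusion}

Let $r_i(z)=\beta_i-\delta_i-\sum_j\alpha_{ji}z_j$ and $b(u)=\sum_ih_i\,r_i(h)\,w_i$. For a planar Brownian motion $(B^1,B^2)$, consider the equation on $\R_+^2$
\begin{equation}\label{sde}
dU_t=b(U_t)\,dt+\sqrt{\frac{2\gamma}{N_t}}\;U_t\,dB^1_t+\sqrt{\frac{\gamma U^1_tU^2_t}{N_t}}\;(1,-1)\,dB^2_t,\qquad N_t=\frac{U^1_t+U^2_t}2,
\end{equation}
whose coefficients are extended continuously by $0$ at the origin. This is the equation of \citet[Theorem 3.3]{Coron}, where $U$ is written $(N^A,N^a)$. Its diffusion matrix is
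\[
\Sigma=\frac\gamma n\begin{pmatrix}2u_1^2+u_1u_2&u_1u_2\\u_1u_2&2u_2^2+u_1u_2\end{pmatrix}=2\gamma\sum_ih_i\,w_iw_i^{\top},
\]
so that its generator is
\begin{equation}\label{eqL}
Lf=\sum_ih_i\big[r_i(h)\,w_i\cdot\nabla f+\gamma\,(w_i\cdot\nabla)^2f\big].
\end{equation}
From $\psi(h)=u$ and the expression of $\Sigma$ we read, for $k=1,2$,
\begin{equation}\label{eqbounds}
|b_k|\le C(1+n)u_k,\qquad \Sigma_{kk}\ge2\gamma u_k,\qquad Ln\le 2cn-mn^2 .
\end{equation}
We split $\R_+^2\setminus\{0\}$ into three classes, in which both alleles, only $A$, or only $a$ are present:
\[
E_0=(0,\infty)^2,\qquad E_1=(0,\infty)\times\{0\},\qquad E_2=\{0\}\times(0,\infty).
\]

\begin{lem}\label{lemuniq}
A coordinate of a solution of \eqref{sde} that reaches $0$ stays there, and pathwise uniqueness holds for \eqref{sde}.
\end{lem}

\begin{proof}
By \eqref{eqbounds}, the process $e^{-C(1+R)t}U^k_t$, stopped when $N$ exceeds $R$, is a nonnegative supermartingale for every $R$. It is therefore absorbed at $0$. The coefficients are smooth on each $E_j$, so two solutions with the same noise and the same starting point agree until they leave their class, and at that time too by continuity. They are then confined to an axis, where the same argument applies, or to the origin.
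\end{proof}

\section{Convergence toward the slow-fast dynamics}\label{secconv}

The whole section rests on the following expansion.

\begin{lem}\label{lemexp}
Let $F$ be a smooth function on $\R^3$ and $R>0$. Uniformly on $\{n\le R\}$, as $K\to\infty$,
\begin{equation}\label{eqexp}
L^KF=-\gamma K\,y\,\partial_vF+\sum_ih_i\big[r_i(h)\,\partial_iF+\gamma\,\partial_i^2F\big]+O\Big(|y|+\frac1K\Big).
\end{equation}
In particular, for $f$ smooth on $\R^2$,
\begin{equation}\label{eqslow}
L^K(f\circ\psi)=(Lf)\circ\psi+O\Big(|y|+\frac1K\Big).
\end{equation}
\end{lem}

\begin{proof}
For $n\le R$ and $K$ large, the positive part in the death rates can be dropped. Taylor's formula then gives
\[
L^KF=\sum_i\Big[\big((\gamma K+\beta_i)(h_i-z_i)+z_ir_i(z)\big)\partial_iF+\frac\gamma2(h_i+z_i)\,\partial_i^2F\Big]+O\Big(\frac1K\Big),
\]
and substituting $z=h+yv$ in the coefficients yields \eqref{eqexp}. For $F=f\circ\psi$ we have $\partial_vF=0$ and $\partial_iF=(w_i\cdot\nabla f)\circ\psi$, so \eqref{eqslow} follows from \eqref{eqL}.
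\end{proof}

\begin{prop}\label{propfast}
For every $R$ there is a constant $C$ such that, for $K$ large, any initial law and all $t\geq0$,
\[
\E\big[(Y^K_t)^4\,;\,N^K_t\le R\big]\le C\big(e^{-2\gamma Kt}+1/K\big).
\]
\end{prop}

\begin{proof}
Take $\chi\in\mathcal C_c^\infty(\R^2)$, nonnegative and equal to $1$ on $\R_+^2\cap\{n\le R\}$, and set $F=\Delta^2\cdot(\chi\circ\psi)$. By \eqref{eqDelta}, $y\,\partial_vF=2F$. On the state space, $F$ and $L^KF$ vanish outside a fixed bounded set, so \eqref{eqexp} gives $L^KF\le-2\gamma KF+C$ everywhere. Hence
\[
\E F(Z^K_t)\le Ce^{-2\gamma Kt}+C/K .
\]
It remains to note that $F=16n^2y^2\ge16y^4$ on $\{n\le R\}$.
\end{proof}

We need two textbook facts. The first is the criterion of \cite{Aldous}: a sequence of c\`adl\`ag processes is tight if its values at each time are tight, and if its increments over $[\sigma_K,\sigma_K+s_K]$ tend to $0$ in probability for all uniformly bounded stopping times $\sigma_K$ and all $s_K\downarrow0$. The second is that continuous solutions of the martingale problem for $(L,\mathcal C_c^\infty)$ are weak solutions of \eqref{sde}, and that weak existence together with pathwise uniqueness gives a strong solution, unique in law and strongly Markov \citep[Chapters 4 and 5]{EK}.

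\begin{thm}\label{thmconv}
Assume \eqref{H1}, and suppose that $U^K_0$ converges in law toward $U_0$. Then \eqref{sde} has a unique solution $U$ starting from $U_0$, and $U^K$ converges in law toward $U$ in $\mathbb D([0,T],\R_+^2)$ for every $T>0$.
\end{thm}

\begin{proof}
STEP 1: tightness. By \eqref{eqrates}, $e^{-2ct}N^K_t$ is a nonnegative supermartingale given $Z_0^K$. Since $(N_0^K)$ is tight, for every $T$,
\[
\sup_K\,\PP\Big(\sup_{t\le T}N^K_t>R\Big)\le\sup_K\,\E\big[1\wedge(e^{2cT}N^K_0/R)\big]\underset{R\to\infty}{\longrightarrow}0 .
\]
Until $N^K$ exceeds $R$, the drift and the predictable bracket of $U^K$ have densities bounded uniformly in $K$, by \eqref{eqslow} applied to polynomials of degree at most $2$. Thus the stopped process has increments of mean square at most $Cs$ over $[\sigma,\sigma+s]$, for any bounded stopping time $\sigma$ and $s\le1$. By Aldous' criterion, $(U^K)$ is tight in $\mathbb D(\R_+,\R_+^2)$. The jumps have size at most $2/K$, so all limit points are continuous.

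STEP 2: identification. Let $f\in\mathcal C_c^\infty(\R^2)$, and choose $R$ such that $L^K(f\circ\psi)$ and $(Lf)\circ\psi$ vanish for $n>R$. By \eqref{eqslow}, the process $f(U^K_t)-\int_0^tLf(U^K_s)\,ds$ differs from a martingale by at most
\[
C\int_0^t\Big(|Y^K_s|+\frac1K\Big)\one_{\{N^K_s\le R\}}\,ds,
\]
which tends to $0$ in $L^1$ by Proposition \ref{propfast}. As $f$ and $Lf$ are bounded and continuous on $\R_+^2$, every limit point solves the martingale problem for $L$, and is thus a weak solution of \eqref{sde}. By Lemma \ref{lemuniq} the limit point is unique. Since it is continuous, the convergence also holds on each $[0,T]$.
\end{proof}

The moment hypothesis of \cite{Coron} is only useful to obtain the convergence of the fast variable in $L^2$, which we record for completeness.

\begin{cor}
If $\sup_K\E[(N^K_0)^3]<\infty$, then $\sup_{s\le t\le T}\E[(Y^K_t)^2]\to0$ for all $0<s<T$.
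\end{cor}

\begin{proof}
By \eqref{eqrates}, $L^Kn^3\le6cn^3+6\gamma n^2+2cn\le C(1+n^3)$, so $\E[(N^K_t)^3]$ is bounded uniformly in $K$ and $t\le T$. Now $\E[(Y^K_t)^2]\le\E[(Y^K_t)^4;N^K_t\le R]^{1/2}+\E[(N^K_t)^3]/R$. Let $K$ and then $R$ go to infinity.
\end{proof}

\section{Change of variables and quasi-stationarity}\label{secqsd}

Let $\PP_u$ be the law of $U$ starting from $u$, and let $P_t(u,\cdot)$ be the law of $U_t$ restricted to $\R_+^2\setminus\{0\}$. For $u\in E_j$, let $P^j_t(u,\cdot)$ be its restriction to $E_j$. By Lemma \ref{lemuniq}, $P^j$ is the semigroup of $U$ killed on leaving $E_j$. We denote by $\tau$ the exit time from $E_0$, and by $\|\cdot\|$ the supremum norm of a function or the total variation norm of a measure.

\subsection{Change of variables}

Let $x=u_1/(2n)$ be the proportion of allele $A$, and $X_t$ its value at $U_t$. Following \cite{Coron}, set
\[
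\rho=\sqrt{2n/\gamma},\qquad\theta=\arccos(2x-1)/\sqrt2,\qquad S=(\rho\cos\theta,\rho\sin\theta).
\]
The map $S$ is a homeomorphism from $\R_+^2$ onto the closed sector $\{0\le\theta\le\pi/\sqrt2\}$, and a diffeomorphism from $E_0$ onto its interior. The statements of \cite{Coron} about $S$ are therefore equivalent to the corresponding statements about $U$.

On $E_0$, the martingale parts of $N$ and $X$ are $\sqrt{2\gamma N}\,dB^1$ and $\sqrt{\gamma X(1-X)/N}\,dB^2$. Those of $\rho$ and $\theta$ are then $dB^1$ and $-dB^2/\rho$, so that of $S$ is a planar Brownian motion. On $E_1$ and $E_2$ we use the coordinate $\rho$, whose martingale part is $dB^1$. In these coordinates, each $E_j$ is a convex open subset of $\R^2$ or $\R$, on which the process is a Brownian motion with a smooth drift $q$.

\begin{lem}\label{lemlocal}
For each $j$, the following hold.
\begin{description}
\item[$(i)$] For $t>0$ and $u\in E_j$, the measure $P^j_t(u,\cdot)$ is equivalent to Lebesgue measure on $E_j$.
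\item[$(ii)$] The map $(t,u)\mapsto P^j_t(u,\cdot)$ is continuous in total variation on $(0,\infty)\times E_j$.
\end{description}
\end{lem}

\begin{proof}
We work in the above coordinates. Let $O$ be a bounded convex open set with closure in $E_j$, and $M=\sup_O|q|$. Stop the process on leaving $O$. By Girsanov's theorem, its law on $[0,s]$ has a positive density $D$ with respect to that of Brownian motion stopped in the same way, and $\E[(D-1)^2]\le e^{M^2s}-1$. Brownian motion killed outside $O$ has a positive transition density, so letting $O$ increase to $E_j$ gives $(i)$.

The bound on $D$ also shows that $\|P^j_s(u,\cdot)-\mathcal N_{u,s}\|\to0$ as $s\to0$, locally uniformly in $u$, where $\mathcal N_{u,s}$ is the Gaussian law with mean $u$ and covariance $sI$. For $|t-t_0|<\varepsilon<t_0$, the semigroup property gives
\[
\|P^j_t(u,\cdot)-P^j_{t_0}(u_0,\cdot)\|\le\|P^j_{\varepsilon+t-t_0}(u,\cdot)-P^j_\varepsilon(u_0,\cdot)\| .
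\]
Replacing the two measures on the right by Gaussian laws, and letting $(t,u)\to(t_0,u_0)$ and then $\varepsilon\to0$, we get $(ii)$.
\end{proof}

\subsection{Absorption of the diffusion}

Both lemmas of this subsection come from the following consequence of \eqref{eqbounds}: where $u_k>0$,
\begin{equation}\label{eqsqrt}
L\sqrt{u_k}=\frac{b_k}{2\sqrt{u_k}}-\frac{\Sigma_{kk}}{8u_k^{3/2}}\le C(1+n)^{3/2}-\frac{\gamma}{4\sqrt{u_k}} .
\end{equation}

\begin{lem}\label{lemtight}
For each $j$ and $\varepsilon>0$, there is a compact set $\Gamma\subset E_j$ such that
\[
\sup_{u\in E_j}\int_0^1P^j_t(u,E_j\setminus\Gamma)\,dt\le\varepsilon .
\]
\end{lem}

\begin{proof}
With sums taken over the coordinates that are positive on $E_j$, set
\[
V=1+n+\sum_k\sqrt{u_k},\qquad G=1+n^2+\sum_k\frac1{\sqrt{u_k}} .
\]
The sets $\{G\le R\}$ are compact in $E_j$, and $V^2\le CG$. By \eqref{eqbounds} and \eqref{eqsqrt}, $LV\le C-c_1G$ with $c_1>0$. Since $s\mapsto-s^{-1/2}$ is concave and increasing,
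\[
L(-V^{-1/2})\le\tfrac12V^{-3/2}(C-c_1G)\le C-c_2G^{1/4}\qquad\text{with }c_2>0 .
\]
The function $-V^{-1/2}$ takes its values in $[-1,0]$. It\^o's formula up to the exit time from $\{G<R\}$, followed by monotone convergence as $R\to\infty$, thus gives $\int_0^1P^j_t(G^{1/4})(u)\,dt\le C$ for all $u\in E_j$. Take $\Gamma=\{G\le R\}$ with $R$ large.
\end{proof}

\begin{lem}\label{lemexit}
For $u\in E_0$ and $j=1,2$, we have $\PP_u(\tau<\infty,\,U_\tau\in E_j)>0$. As $u\to(1,0)$, this probability tends to $1$ for $j=1$, and $U_\tau\to(1,0)$ in probability. The symmetric statement holds as $u\to(0,1)$.
\end{lem}

\begin{proof}
Let $\varphi(u)=(u_1-1)^2+\sqrt{u_2}$. By \eqref{eqsqrt}, for every small $\varepsilon$ we have $L\varphi\le-1$ on $E_0\cap\{\varphi<\varepsilon\}$. Starting in this set, the process therefore leaves it in finite time, and does so through $\{\varphi=\varepsilon\}$ with probability at most $\varphi(u)/\varepsilon$. Otherwise it leaves through $E_1$, so
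\[
\PP_u\big(\tau<\infty,\ U_\tau\in E_1,\ \varphi(U_\tau)<\varepsilon\big)\ge1-\varphi(u)/\varepsilon .
\]
This gives the limits, as well as positivity on a nonempty open subset of $E_0$. Positivity everywhere follows from Lemma \ref{lemlocal}$(i)$ and the Markov property. For $j=2$, exchange the coordinates.
\end{proof}

\subsection{Quasi-stationary behavior}

We use the theorem of \cite{KR} in the following form. If $Q$ is a compact positive operator on a Banach lattice, with spectral radius $\Lambda>0$, then $Q\eta=\Lambda\eta$ and $\nu Q=\Lambda\nu$ for some nonzero $\eta\ge0$ and some nonzero positive linear functional $\nu$.

\begin{prop}\label{propPF}
For each $j$, there exist $\lambda_j\ge0$, a bounded continuous function $\eta_j>0$ and a probability measure $\nu_j$ on $E_j$ such that $\nu_j(\eta_j)=1$ and $\nu_jP^j_t=e^{-\lambda_jt}\nu_j$. Moreover there exist $C,\varepsilon>0$ such that, for every finite signed measure $\mu$ on $E_j$ and $t\geq0$,
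\begin{equation}\label{eqPF}
\big\|e^{\lambda_jt}\mu P^j_t-\mu(\eta_j)\,\nu_j\big\|\le Ce^{-\varepsilon t}\|\mu\| .
\end{equation}
\end{prop}

\begin{proof}
Let $Q=P^j_2$ act on the bounded Borel functions on $E_j$.

STEP 1: $Q$ is compact. We have $Qf=\int_0^1P^j_tP^j_{2-t}f\,dt$. By Lemma \ref{lemtight}, $Q$ is a limit in operator norm of operators
\[
f\mapsto\int_0^1P^j_t\big(\one_\Gamma P^j_{2-t}f\big)\,dt,\qquad\Gamma\subset E_j\text{ compact}.
\]
Each of these factors through the map $f\mapsto(P^j_sf(u))_{s,u}\in\mathcal C([1,2]\times\Gamma)$, which is compact by Lemma \ref{lemlocal}$(ii)$ and Ascoli's theorem.

STEP 2: eigenvectors. For a closed ball $\Gamma\subset E_j$, Lemma \ref{lemlocal} gives $Q\one_\Gamma\ge c_1\one_\Gamma$ with $c_1>0$. Hence the spectral radius $\Lambda$ is positive, and the Krein--Rutman theorem provides $\eta$ and $\nu$. The functional $\nu$ is a measure: if $f_k\downarrow0$, then $Qf_k\to0$ pointwise, hence uniformly by compactness, and $\nu(f_k)=\Lambda^{-1}\nu(Qf_k)\to0$. By Lemma \ref{lemlocal} and the eigenvector equations, $\eta$ is continuous and positive, and $\nu$ is equivalent to every $Q(u,\cdot)$ and to Lebesgue measure. Normalize so that $\nu(\one)=\nu(\eta)=1$.

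STEP 3: spectral gap. Suppose that $Qf=\zeta f$, with $\zeta\ne0$, $f\neq0$ complex-valued, and $\nu(f)=0$. Then $f$ is continuous, so $\nu(|f|)>0$, and $f$ cannot have an almost everywhere constant argument. Therefore $|Qf|<Q|f|$ everywhere, and integrating against $\nu$ gives $|\zeta|<\Lambda$. The compact operator $Q$ thus has spectral radius smaller than $\Lambda$ on the invariant subspace $\ker\nu$. Applying this to $f-\nu(f)\eta$, for any bounded $f$, we obtain
\begin{equation}\label{eqgap}
\|\Lambda^{-k}Q^kf-\nu(f)\eta\|\le Ce^{-2\varepsilon k}\|f\|
\end{equation}
for some $\varepsilon>0$. Since $P_s^j$ commutes with $Q$, we have $\nu P^j_sf=\nu P^j_s(\Lambda^{-k}Q^kf)\to\nu(P^j_s\eta)\,\nu(f)$. So $\nu P^j_s$ is a multiple of $\nu$. The factor is multiplicative in $s$, at most $1$, and equal to $\Lambda$ at $s=2$, so it is $e^{-\lambda s}$ for some $\lambda\ge0$. Applying \eqref{eqgap} to $P^j_sf$ with $0\le s<2$ gives \eqref{eqPF}.
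\end{proof}

\begin{thm}\label{thmqsd}
Assume \eqref{H1}, and set $\lambda_*=\min(\lambda_1,\lambda_2)$.
\begin{description}
\item[$(i)$] The measure $\nu_0$ is the only probability measure on $E_0$ such that $\PP_{\nu_0}(U_t\in\cdot\mid\tau>t)=\nu_0$ for all $t$. For every initial law $\mu$ on $E_0$, $\PP_\mu(U_t\in\cdot\mid\tau>t)$ converges toward $\nu_0$ in total variation, exponentially fast.
\item[$(ii)$] For every $u\in E_0$, $\PP_u(U_t\in\cdot\mid U_t\ne0)$ converges in total variation toward a probability measure $\nu^u$ on $\R_+^2\setminus\{0\}$. It charges $E_0$ if and only if $\lambda_0<\lambda_*$.
\item[$(iii)$] The limit $\nu^u$ does not depend on $u$, unless $\lambda_1=\lambda_2<\lambda_0$. In that case $\nu^u=p(u)\nu_1+(1-p(u))\nu_2$, where $p(u)\to1$ as $u\to(1,0)$ and $p(u)\to0$ as $u\to(0,1)$.
\end{description}
\end{thm}

\begin{proof}
Since $\mu(\eta_0)>0$, the convergence in $(i)$ follows from \eqref{eqPF} after normalization. It implies uniqueness, by taking $\mu$ quasi-stationary.

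For $(ii)$ and $(iii)$, let $J=\{j\in\{1,2\}:\lambda_j=\lambda_*\}$. For any finite signed measure $\mu$ on $E_0$, the strong Markov property gives
\begin{equation}\label{eqdec}
\mu P_t=\mu P^0_t+\sum_{j=1,2}\E_\mu\big[P^j_{t-\tau}(U_\tau,\cdot)\,;\,\tau\le t,\ U_\tau\in E_j\big].
\end{equation}
The law in $(ii)$ is $P_t(u,\cdot)$ divided by its mass, so it suffices to find the leading term of $P_t(u,\cdot)$.

CASE 1: $\lambda_*<\lambda_0$. By \eqref{eqPF}, $\PP_u(\tau>t)\le Ce^{-\lambda_0t}$, so $e^{\lambda_*\tau}$ is integrable, uniformly in $u$. Also $\|e^{\lambda_*t}P^j_{t-\tau}(U_\tau,\cdot)\|\le Ce^{\lambda_*\tau}$. By \eqref{eqPF} and dominated convergence in \eqref{eqdec},
\[
e^{\lambda_*t}P_t(u,\cdot)\longrightarrow\sum_{j\in J}\kappa_j(u)\,\nu_j,\qquad\kappa_j(u)=\E_u\big[e^{\lambda_*\tau}\eta_j(U_\tau)\,;\,U_\tau\in E_j\big],
\]
and $\kappa_j(u)>0$ for $j\in J$ by Lemma \ref{lemexit}. If $J=\{j\}$, then $\nu^u=\nu_j$. If $J=\{1,2\}$, then $\nu^u$ has the announced form with $p=\kappa_1/(\kappa_1+\kappa_2)$. As $u\to(1,0)$, Lemma \ref{lemexit} gives $\liminf\kappa_1(u)\ge\eta_1(1,0)>0$ and, by uniform integrability, $\kappa_2(u)\to0$. Thus $p(u)\to1$, and symmetrically $p(u)\to0$ as $u\to(0,1)$.

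CASE 2: $\lambda_0\le\lambda_*$. We first start from $\nu_0$. Then $\PP_{\nu_0}(\tau>s)=e^{-\lambda_0s}$, and $\lambda_0>0$ by Lemma \ref{lemexit}. By the Markov property, $\PP_{\nu_0}(\tau>s,\,U_\tau\in\cdot)=e^{-\lambda_0s}\,\PP_{\nu_0}(U_\tau\in\cdot)$, so $\tau$ is independent of $U_\tau$. Let $\omega_j$ be the law of $U_\tau$ restricted to $E_j$, which is nonzero by Lemma \ref{lemexit}. Equation \eqref{eqdec} becomes
\[
M_t:=e^{\lambda_0t}\nu_0P_t=\nu_0+\lambda_0\sum_{j=1,2}\int_0^te^{\lambda_0s}\,\omega_jP^j_s\,ds .
\]
If $\lambda_0<\lambda_*$, then $M_t$ converges toward a finite measure that charges $E_0$. If $\lambda_0=\lambda_*$, then $M_t/t$ converges toward the nonzero measure $\lambda_0\sum_{j\in J}\omega_j(\eta_j)\nu_j$, which does not charge $E_0$.

Now write the Dirac mass at $u$ as $\eta_0(u)\nu_0+\xi$. Since $\xi(\eta_0)=0$, \eqref{eqPF} gives $\|\xi P^0_s\|\le Ce^{-(\lambda_0+\varepsilon)s}$. In \eqref{eqdec} with $\mu=\xi$, split the expectation according to the events $\{k<\tau\le k+1\}$. By the Markov property at time $k$, the $k$-th term has norm at most $C\|\xi P^0_k\|e^{-\lambda_*(t-k)}$. Hence
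\[
e^{\lambda_0t}\|\xi P_t\|\le Ce^{-\varepsilon t}+C\sum_{0\le k<t}e^{-\varepsilon k}\,e^{-(\lambda_*-\lambda_0)(t-k)} .
\]
The right-hand side tends to $0$ if $\lambda_0<\lambda_*$, and is bounded if $\lambda_0=\lambda_*$. In both cases $e^{\lambda_0t}P_t(u,\cdot)=\eta_0(u)M_t+o(\|M_t\|)$. Therefore $\nu^u=\lim M_t/\|M_t\|$, which does not depend on $u$.
\end{proof}

\section{The neutral case}\label{secneutral}

The exception in Theorem \ref{thmqsd}$(iii)$ occurs in the simplest instance of the model. Take $\beta_i=\beta$, $\delta_i=\delta$ and $\alpha_{ij}=\alpha>0$ for all $i,j$. These parameters are symmetric and satisfy \eqref{H1}, so they meet the hypotheses of Theorem 4.9 in \cite{Coron}.

\begin{prop}
In the neutral case, for every $u\in E_0$ and $x=u_1/(u_1+u_2)$,
\[
\E_u[X_t\mid U_t\neq0]=x\quad\text{for all }t\geq0,\qquad\text{and}\qquad\nu^u=x\,\nu_1+(1-x)\,\nu_2 .
\]
In particular, no single probability measure is the limit of $\PP_u(U_t\in\cdot\mid U_t\ne0)$ for all $u\in E_0$.
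\end{prop}

\begin{proof}
Here $b(u)=(\beta-\delta-\alpha n)u$, and before extinction It\^o's formula gives
\[
dN_t=(\beta-\delta-\alpha N_t)N_t\,dt+\sqrt{2\gamma N_t}\,dB^1_t,\qquad dX_t=\sqrt{\gamma X_t(1-X_t)/N_t}\,dB^2_t .
\]
The first equation is autonomous and has a unique strong solution, so $N$ and the extinction time are functions of $B^1$. Conditionally on $B^1$, the process $B^2$ is still a Brownian motion, and $X$ is a bounded martingale before the extinction time. Thus $\E_u[X_t;N_t>0]=x\,\PP_u(N_t>0)$, which is the first identity. Under any limiting law, the mean proportion of allele $A$ is then $x$, so the limit depends on $u$. By Theorem \ref{thmqsd}$(iii)$, it follows that $\lambda_1=\lambda_2<\lambda_0$ and $p(u)=x$.
\end{proof}

\end{document}
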